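\documentclass[reqno,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\renewcommand{\epsilon}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\E{{\mathbb E}}
\renewcommand\P{{\mathbb P}}
\newcommand\per{\operatorname{per}}
\newcommand\tr{\operatorname{tr}}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\one{{\mathbf 1}}

\begin{document}
\title{Perfect packings of random hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $k\ge3$, we find the sharp threshold for a sequence of random $k$-uniform hypergraphs of order $n$, with $\binom nk$ edges in total, to decompose the complete hypergraph exactly. With high probability, a decomposition exists if the hypergraphs have on average at most $(1-\epsilon)n\log n$ edges, and does not exist if they have at least $(1+\epsilon)n\log n$. Below the threshold, we also determine the asymptotic number of decompositions.
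\end{abstract}

\section{Introduction}

Let $G_1,\dots,G_t$ be $k$-uniform hypergraphs, or \emph{$k$-graphs}, with vertex set $[n]$, and let $N=\binom nk$. A \emph{packing} of $G_1,\dots,G_t$ is a sequence of permutations $\pi_1,\dots,\pi_t$ of $[n]$ such that $\pi_1G_1,\dots,\pi_tG_t$ are pairwise edge-disjoint. The packing is \emph{perfect} if all $N$ possible edges are used, so that it decomposes the complete $k$-graph.

Packings of two graphs have been studied since the 1970s: see Sauer and Spencer \cite{SS}, and Lin and Yang \cite{LY} for recent progress. Perfect packings are much more rigid. For copies of one fixed graph or hypergraph they are provided by the theorems of Wilson \cite{W}, Keevash \cite{K} and Glock, K\"uhn, Lo and Osthus \cite{GKLO}. For large graphs, almost perfect packings exist when the degree or degeneracy is bounded \cite{KKOT,ABHP}. Perfect packings are known for special families, such as trees of bounded degree \cite{JKKO} and $2$-factors \cite{GJKKO,KS}. The result closest to ours is due to Allen, B\"ottcher, Clemens and Taraz \cite{ABCT}. They pack perfectly graphs of bounded degeneracy with linearly many leaves, and deduce that the tree packing conjecture holds for almost all sequences of trees. For $k\ge3$, Ehard and Joos \cite{EJ} found almost perfect packings of spanning $k$-graphs of bounded degree. We know of no perfect packing theorem for a general class of spanning hypergraphs.

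Bollob\'as, Janson and Scott \cite{BJS} asked how dense \emph{random} hypergraphs can be and still pack. Write $\mathcal G(n,k,p)$ for the $k$-graph in which edges appear independently with probability $p$. They showed that members of $\mathcal G(n,k,p)$ and $\mathcal G(n,k,q)$ pack up to $pq=\Theta(\log n/n^{k-1})$, which is the first moment bound up to a constant. They also packed any bounded number of random graphs.

In this paper we show that the first moment bound is attained, with the right constant, when there are so many hypergraphs that no edge can be left unused. Let $\mathcal G^*(n,k,t)$ be the uniform distribution on sequences $(G_1,\dots,G_t)$ of $k$-graphs on $[n]$ with exactly $N$ edges in total. Equivalently, we take independent $G_i\in\mathcal G(n,k,1/t)$ and condition on the obviously necessary event $\sum_i e(G_i)=N$. We say that an event holds \emph{with high probability} if its probability tends to $1$ as $n\to\infty$.

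Our main result is as follows.

\begin{theorem}\label{main}
Fix $k\ge3$ and $\epsilon\in(0,1)$. Let $2\le t=t(n)\le N$, let $m=N/t$, and let $(G_1,\dots,G_t)\in\mathcal G^*(n,k,t)$.
\begin{itemize}
\item If $m\le(1-\epsilon)n\log n$, then with high probability $G_1,\dots,G_t$ have a perfect packing.
\item If $m\ge(1+\epsilon)n\log n$, then with high probability they have no packing.
\end{itemize}
\end{theorem}

The second part is an easy first moment calculation. For independent hypergraphs, the first part says that the only obstruction is the trivial one.

\begin{corollary}\label{indep}
Fix $k\ge3$ and $\epsilon\in(0,1)$, and suppose that $1\le N/t\le(1-\epsilon)n\log n$. For any $p=p(n)$, let $G_1,\dots,G_t\in\mathcal G(n,k,p)$ be independent. With high probability, $G_1,\dots,G_t$ can be packed if and only if $\sum_ie(G_i)\le N$.
\end{corollary}

Note that when $m=cn\log n$ the hypergraphs cannot be placed one at a time as they are revealed, even if we only want an almost perfect packing. Indeed, once the proportion of unused edges falls to some $\delta<e^{-1/c}$, a fresh random hypergraph with about $m$ edges fits with probability at most $n!\,\delta^{(1+o(1))m}=o(1)$. Furthermore, if $c>1/k$ then almost all of the hypergraphs have no vertices of degree $0$ or $1$, so there are no leaves with which to complete a packing.

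We will in fact prove a stronger statement.

\begin{theorem}\label{count}
Fix $k\ge3$ and $\epsilon\in(0,1)$, and suppose that $1\le N/t\le(1-\epsilon)n\log n$. Let $Z$ be the number of perfect packings of $(G_1,\dots,G_t)\in\mathcal G^*(n,k,t)$. Then
\[
\E Z=(n!)^t\,t^N\Big/\binom{tN}{N}\qquad\text{and}\qquad \E\left|\frac Z{\E Z}-1\right|\to0 .
\]
\end{theorem}

This has a simple interpretation. Colour the edges of the complete $k$-graph at random with $t$ colours, and relabel the vertices of each colour class by an independent random permutation. The resulting sequence has density $Z/\E Z$ with respect to $\mathcal G^*(n,k,t)$, so the two distributions are at total variation distance $o(1)$. Thus the isomorphism types of the colour classes retain almost no evidence that they fit together, beyond their total size.

The proof is by the second moment method, which was used for spanning subgraphs of random graphs by Riordan \cite{R}. Here the second moment is the expected permanent of a sparse random doubly stochastic $N\times N$ matrix. We need this to within a factor $1+o(1)$, and reach that accuracy in three stages. The proof needs $k\ge3$, and we do not settle the graph case.

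The paper is arranged as follows. Section \ref{perm} contains three upper bounds on permanents, and Section \ref{random} establishes the properties of the random matrix. We prove the theorems in Section \ref{packing}, and list some open problems in Section \ref{conclusion}.

\section{Bounding permanents}\label{perm}

We write $\|B\|$ for the operator norm and $\|B\|_F$ for the Frobenius norm of a matrix $B$. We set $(N)_r=N(N-1)\cdots(N-r+1)$, and recall that $(N)_r\ge(N/e)^r$ for $r\le N$. In this section $C$ and $c$ are positive absolute constants, whose values may change from line to line.

Our first lemma is a weighted form of Bregman's theorem. We use Radhakrishnan's entropy argument \cite{Ra}, in the weighted version of Anari and Rezaei \cite{AR}.

\begin{lemma}\label{entropy}
Let $A=(a_{ij})$ be a nonnegative $d\times d$ matrix with all row sums at most $1$. Then
\[
\per A\le\exp\Big(-d+e^4\sum_{i,j}a_{ij}^2\log(e/a_{ij})\Big).
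\]
\end{lemma}

\begin{proof}
We may assume that $\per A>0$. Choose a permutation $\tau$ with probability $\prod_ia_{i\tau(i)}/\per A$, and let $p_{ij}=\P[\tau(i)=j]$. Writing $H$ for entropy, we have $\log\per A=H(\tau)+\sum p_{ij}\log a_{ij}$.

Give the rows independent uniform times in $[0,1]$, and reveal $\tau$ in the resulting order. Let $R_i$ be the sum of $p_{ij}$ over the columns $j$ that are unused just before row $i$ is revealed. Compare the conditional law of $\tau(i)$ with the law $p_{ij}/R_i$ on these columns. By Gibbs' inequality,
\[
H(\tau)\le\sum_i\E\log(R_i/p_{i\tau(i)}).
\]
Given $\tau$, and given that row $i$ has time $1-u$, the mean of $R_i$ is $p+u(1-p)$, where $p=p_{i\tau(i)}$. Also
\[
p\int_0^1\log(p+u(1-p))\,du=-p+\kappa(p),\qquad\text{where }\ \kappa(p)=\frac{p^2\log(1/p)}{1-p}
\]
and $\kappa(1)=1$. By Jensen's inequality, and since $\sum(p_{ij}-a_{ij})\ge0$,
\[
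\log\per A\le-d+\sum_{i,j}\Big(\kappa(p_{ij})-\big[p_{ij}\log(p_{ij}/a_{ij})-p_{ij}+a_{ij}\big]\Big).
\]
The expression in square brackets is nonnegative. As $p\log(1/p)\le1-p$, we have $\kappa(p)\le p$ and $\kappa(p)\le p^2\log(e/p)$. So if $p_{ij}\ge e^2a_{ij}$ the summand is at most $0$, and otherwise it is at most $e^4a_{ij}^2\log(e/a_{ij})$.
\end{proof}

For greater accuracy we expand about the $N\times N$ matrix $J$ with all entries $1/N$, as in McCullagh \cite{M}. Let $s_r(B)$ be the sum of the permanents of all $r\times r$ submatrices of $B$, with $s_0(B)=1$. By multilinearity,
\begin{equation}\label{expand}
\frac{N^N}{N!}\per(J+B)=\sum_{r=0}^N\frac{N^r}{(N)_r}s_r(B).
\end{equation}
Call a real $N\times N$ matrix \emph{balanced} if all its row and column sums are $0$.

The next lemma needs only a bound on the operator norm. The representation of $s_r(B)$ by complex Gaussians with sum zero is taken from Han and Niles-Weed \cite{HN}. The point here is to obtain the exact coefficient $1/2$.

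\begin{lemma}\label{gauss}
If $B$ is balanced and $\|B\|\le\sigma\le c$, then
\[
\sum_{r=0}^N|s_r(B)|\le\exp\Big(\tfrac12\|B\|_F^2+CN\sigma^3\Big).
\]
\end{lemma}

\begin{proof}
Let $B=O_1\Sigma O_2^T$ be a singular value decomposition, and let $z$ be a standard complex Gaussian vector. Set $x=O_1\Sigma^{1/2}z$ and $y=O_2\Sigma^{1/2}z$. Then $\E x_i\overline{y_j}=B_{ij}$, and $\sum x_i=\sum y_i=0$ as $B$ is balanced.

By Wick's formula, $s_r(B)=\E\,e_r(x)\overline{e_r(y)}$, where $e_r$ is the elementary symmetric polynomial of degree $r$. Homogeneous polynomials in $z$ of different degrees are orthogonal, so
\[
\sum_r|s_r(B)|\le\tfrac12\E\prod_i|1+x_i|^2+\tfrac12\E\prod_i|1+y_i|^2 .
\]
By symmetry it is enough to bound the first expectation.

Let $\chi(w)=(1+w)e^{-w+w^2/2}$. Then $\chi'(w)=w^2e^{-w+w^2/2}$. Also $|\chi(w)|\le e^{|w|^2}$, since $|1+w|^2\le e^{2\operatorname{Re}w+|w|^2}$. Write $x=a+\mathrm ib$, where $a$ and $b$ are independent real Gaussian vectors with covariance $S/2$, and $S=O_1\Sigma O_1^T$. As $\sum x_i=0$,
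\[
\prod_i|1+x_i|^2=e^{-|a|^2+|b|^2}\prod_i|\chi(x_i)|^2 .
\]
The first factor has expectation
\[
\det(I-S^2)^{-1/2}\le\exp\big(\tfrac12\|B\|_F^2+N\sigma^4\big).
\]
Tilting the measure by this factor changes the covariances of $a$ and $b$ to $\frac12S(I+S)^{-1}$ and $\frac12S(I-S)^{-1}$. So under the tilted measure we may write $x=\zeta+\mathrm i\xi$, where $\zeta$ and $\xi$ are independent and
\begin{itemize}
\item $\zeta$ is a circular complex Gaussian with covariance $S(I+S)^{-1}\preceq\sigma I$;
\item $\xi$ is a real Gaussian with covariance $S^2(I-S^2)^{-1}\preceq2\sigma^2I$.
\end{itemize}
It remains to show that $\E\prod_i|\chi(\zeta_i+\mathrm i\xi_i)|^2\le e^{CN\sigma^3}$.

The function $\prod_i\chi(x_i)$ is entire. By the mean value property and Jensen's inequality, adding an independent circular Gaussian vector to $\zeta$ can only increase the expectation. We may therefore take $\zeta$ to have covariance $\sigma I$. The expectation is then $\E\prod_i\psi(\xi_i)$, where
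\[
\psi(s)=\E|\chi(\zeta_1+\mathrm is)|^2=\sum_{j\ge0}\frac{\sigma^j|\chi^{(j)}(\mathrm is)|^2}{j!}.
\]
Suppose that $|s|\le1$. The first three terms are $1+O(|s|^3)$, $O(\sigma s^4)$ and $O(\sigma^2s^2)$. For $j\ge3$, Cauchy's estimate on a circle of radius $\sqrt j$ bounds the $j$th term by $(e^8\sigma)^j$. Hence $\psi(s)\le1+C(|s|^3+\sigma^3)$. If $|s|\ge1$, then $\psi(s)\le\E e^{4|\zeta_1|^2+4s^2}\le e^{5s^2}$.

Define a convex function $\theta$ by $\theta(s)=|s|^3$ for $|s|\le1$ and $\theta(s)=(3s^2-1)/2$ otherwise. We have shown that $\psi(s)\le\exp(C\sigma^3+C\theta(s))$. The function $\exp(C\sum_i\theta(\xi_i))$ is convex, so its expectation can only increase if we raise the covariance of $\xi$ to $2\sigma^2I$. The coordinates are then independent, and
\[
\E e^{C\theta(\xi_1)}\le1+C\,\E|\xi_1|^3e^{3C\xi_1^2/2}=1+O(\sigma^3).\qedhere
\]
\end{proof}

If the entries of $B$ are also small, we can reduce the error further. The proof is a diagram expansion of the kind used in \cite{M} and \cite{EMM}.

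\begin{lemma}\label{kernel}
Let $A$ be doubly stochastic and let $B=A-J$. Suppose that $\|B\|^2\le\omega$ and $|B_{ij}|\le\omega$ for all $i,j$. If $r_0\ge1$, $r_0\omega\le c$ and $N\omega^2\le c$, then
\[
\sum_{r\le r_0}|s_r(B)|\le\exp\Big(\tfrac12\|B\|_F^2+CN\omega^2\Big).
\]
\end{lemma}

\begin{proof}
The indicator that $i_1,\dots,i_r$ are distinct equals the sum of $\sgn(\tau)$ over those $\tau\in S_r$ with $i_{\tau(a)}=i_a$ for all $a$. Applying this to both rows and columns, we get
\[
s_r(B)=\frac1{r!}\sum_{\tau,\tau'\in S_r}\sgn(\tau)\sgn(\tau')\,w(\tau,\tau').
\]
Here $w(\tau,\tau')$ is the sum of $\prod_aB_{i_aj_a}$ over sequences $(i_a)$ constant on the cycles of $\tau$ and $(j_a)$ constant on the cycles of $\tau'$.

Regard $(\tau,\tau')$ as a bipartite multigraph with edge set $[r]$. Its vertices are the cycles of $\tau$ and of $\tau'$, and each vertex has a cyclic order on its edges. The signs and weights are multiplicative over components. By the exponential formula, $\sum_rs_r(B)u^r=\exp(\sum_{r\ge1}c_ru^r)$ as formal power series, where $c_r$ is the contribution to $s_r(B)$ from connected multigraphs. So it is enough to prove that
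\[
\sum_{r\le r_0}|c_r|\le\tfrac12\|B\|_F^2+CN\omega^2.
\]

As $B$ is balanced, $w=0$ whenever there is a vertex of degree $1$. There are $(2j-1)!$ pairs that form a cycle of length $2j$, and together they contribute $\tr((BB^T)^j)/2j$. This is $\frac12\|B\|_F^2$ for $j=1$, and the terms with $j\ge2$ sum to at most $N\omega^2$.

Every remaining multigraph is a subdivision of a connected \emph{kernel} with minimum degree at least $3$, possibly with loops. Say the kernel has $v\ge1$ vertices and $b$ edges, so that $3v/2\le b\le r_0$. The pair $(\tau,\tau')$ is determined by the following data:
\begin{itemize}
\item the degrees of the kernel vertices, listed in some order (at most $4^b$ choices);
\item a pairing of the $2b$ half-edges, which are numbered at each vertex according to its cyclic order (at most $(2b)^b$ choices);
\item the side of each kernel vertex, and the length of the path replacing each kernel edge;
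\item the labels of the $r$ edges ($r!$ choices).
\end{itemize}
Each pair has at least $v!$ such descriptions.

Let $\widetilde B=\big(\begin{smallmatrix}0&B\\B^T&0\end{smallmatrix}\big)$ and $W=\sum_{\ell\ge1}|\widetilde B^\ell|$, where absolute values are taken entrywise. The entries of $W$ are at most $\omega+\sum_{\ell\ge2}\omega^{\ell/2}\le3\omega$. Its row sums are at most $2+\sqrt{2N}\sum_{\ell\ge2}\omega^{\ell/2}\le3$. For a given kernel, the sum of $|w|$ over all sides and lengths is at most
\[
\sum_{\phi:[v]\to[2N]}\ \prod_{\text{edges }xy}W_{\phi(x)\phi(y)}\le2N\cdot3^{v-1}(3\omega)^{b-v+1}.
\]
For the last step, use the row sums on a spanning tree and the bound on the entries for the other edges.

Put $j=b-v$, so that $1\le j\le r_0$, $b\le3j$ and $v\le2j$. Since $b^v/v!\le e^b$, we have $4^b(2b)^b/v!\le(Cj)^j$. The total contribution of all kernels is therefore at most
\[
CN\omega\sum_{j=1}^{r_0}j\,(Cj\omega)^j=O(N\omega^2),
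\]
because $Cr_0\omega\le1/2$.
\end{proof}

\section{Sums of random permutations}\label{random}

From now on we fix $k\ge3$ and $\epsilon\in(0,1)$, allow constants to depend on them, and assume that $n$ is large. We set
\[
L=\log n,\qquad\gamma=\epsilon/10,\qquad\eta=n^{-\gamma},
\]
and suppose that $1\le m=N/t\le(1-10\gamma)nL$. In particular,
\begin{equation}\label{tbig}
n^k\ge t\ge cn^{k-1}/L\ge cn^2/L .
\end{equation}

Let $\pi=(\pi_1,\dots,\pi_t)$ be a sequence of independent uniformly random permutations of $[n]$. Define doubly stochastic $A$ and balanced $B$, with rows and columns indexed by the $k$-subsets of $[n]$, by
\[
A_{fg}=\frac1t\,|\{i:\pi_if=g\}|,\qquad B=A-J .
\]
We must allow for the possibility that many of the $\pi_i$ agree at some vertex. Call $(x,y)\in[n]^2$ \emph{heavy} if $\pi_i(x)=y$ for at least $\eta t$ values of $i$. Let
\[
V_i=\{x:(x,\pi_i(x))\text{ is heavy}\},\qquad U=\sum_i|V_i|,
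\]
and let
\[
A'_{fg}=\frac1t\,|\{i:\pi_if=g,\ f\not\subset V_i\}|.
\]

\begin{lemma}\label{heavy}
We have $\E\,n^{(1-2\gamma)U}\le2$ and $\P[U>0]\le\exp(-nL^3)$.
\end{lemma}

\begin{proof}
Suppose that $U=u\ge1$. Then there are $h\le u/(\eta t)$ heavy pairs, which can be chosen in at most $(n^2+1)^{u/(\eta t)}\le2^u$ ways. There are $u$ triples $(i,x,y)$ with $(x,y)$ heavy and $\pi_i(x)=y$, which can be chosen in at most $\binom{th}u\le(e/\eta)^u$ ways. Any $u$ specified triples occur with probability at most $(e/n)^u$. Hence
\[
\P[U=u]\le(2e^2n^{\gamma-1})^u.
\]
This gives the first claim. The second follows because $U>0$ implies $U\ge\eta t\ge n^{3/2}$.
\end{proof}

\begin{lemma}\label{frob}
Uniformly for $0\le\lambda\le L^2$,
\[
\E\exp\big(\lambda\|A'\|_F^2\big)\le\exp\big(\lambda(m+1)+o(1)\big).
\]
\end{lemma}

\begin{proof}
Say that $x$ is \emph{light for $i$} if $\pi_j(x)=\pi_i(x)$ for fewer than $\eta t$ values $j<i$. Let $Y_i$ be $2/t^2$ times the number of pairs $(j,f)$ such that $j<i$, $\pi_jf=\pi_if$ and $f$ contains a vertex that is light for $i$. Then $Y_i$ depends only on $\pi_1,\dots,\pi_i$, and
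\[
\|A'\|_F^2\le m+\sum_iY_i.
\]

We first bound $Y_i$ deterministically. Fix a vertex $x$ that is light for $i$, and count the pairs $(j,f)$ with $x\in f$. At most $\eta tn^{k-1}$ of them have $\pi_j(x)=\pi_i(x)$. In any other pair, $f$ also contains the vertex $\pi_j^{-1}\pi_i(x)\ne x$, so there are at most $tn^{k-2}$ such pairs. Hence $Y_i\le4\eta n^k/t\le CLn^{1-\gamma}$.

For a uniformly random permutation $\tau$ of $[n]$, let $K(\tau)$ be the number of points in cycles of length at most $k$. Let $\Phi(\tau)$ be the number of $k$-sets fixed by $\tau$. Then $\E\Phi=1$ and $\Phi\le K^k$. The joint factorial moments of the numbers of $j$-cycles are at most those of independent Poisson variables with means $1/j$, so $\E e^{K}\le C$.

Set $s=n^{1-\gamma/2}$ and $\Phi^*=\Phi\one_{\{K\le s\}}$. By \eqref{tbig}, $2\lambda\Phi^*/t\le2\lambda Ks^{k-1}/t\le K/2$. Using $e^x\le1+x+x^2e^x$, we obtain
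\begin{equation}\label{onepair}
\E\exp(2\lambda\Phi^*/t)\le1+2\lambda/t+O(L^4/t^2).
\end{equation}

Now condition on $\pi_1,\dots,\pi_{i-1}$, so that each $\tau_j=\pi_j^{-1}\pi_i$ with $j<i$ is uniformly distributed. The event that some $K(\tau_j)$ exceeds $s$ has probability at most $Cte^{-s}$. It therefore contributes at most $Ct\exp(-s+CL^3n^{1-\gamma})\le t^{-2}$ to the conditional expectation of $e^{\lambda Y_i}$. Outside this event, $Y_i\le2t^{-2}\sum_{j<i}\Phi^*(\tau_j)$, and so by convexity
\[
e^{\lambda Y_i}\le1+\frac1t\sum_{j<i}\Big(\exp\big(2\lambda\Phi^*(\tau_j)/t\big)-1\Big).
\]
By \eqref{onepair}, the conditional expectation of $e^{\lambda Y_i}$ is at most $1+2\lambda(i-1)/t^2+O(L^4/t^2)$. The result follows on multiplying over $i$.
\end{proof}

For the operator norm we use two standard inequalities. First, let $X_1,\dots,X_t$ be independent random $N\times N$ matrices with mean zero and norm at most $1$. The matrix Bernstein inequality \cite[Theorem 6.1.1]{T} gives
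\begin{equation}\label{tropp}
\E\Big\|\sum_iX_i\Big\|\le\sqrt{2t\log(2N)}+\tfrac13\log(2N).
\end{equation}
Second, suppose also that the $X_i$ are identically distributed, and that $\E\langle u,X_1v\rangle^2\le\nu$ for all unit vectors $u,v$. Bousquet's form of Talagrand's inequality \cite[Theorem 12.5]{BLM} shows that, for $y>0$, with probability at least $1-e^{-y}$,
\begin{equation}\label{bousquet}
\Big\|\sum_iX_i\Big\|\le C\Big(\E\Big\|\sum_iX_i\Big\|+\sqrt{t\nu y}+y\Big).
\end{equation}

\begin{lemma}\label{norm}
We have $\P[\|B\|>L^4/\sqrt t\,]\le\exp(-nL^3)$.
\end{lemma}

\begin{proof}
Let $P_i$ be the permutation matrix of $\pi_i$ acting on $k$-sets, and let $X_i=P_i-J$. Then $\E X_i=0$, $\|X_i\|\le1$ and $tB=\sum_iX_i$.

The permutation representation of $S_n$ on $k$-sets is the sum of the trivial representation and $k$ pairwise inequivalent, absolutely irreducible real representations. These have dimensions $\binom nd-\binom n{d-1}\ge n-1$ for $1\le d\le k$. Write $u_d$ and $v_d$ for the corresponding components of unit vectors $u$ and $v$. By Schur orthogonality,
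\[
\E\langle u,X_1v\rangle^2=\sum_{d=1}^k\frac{|u_d|^2|v_d|^2}{\binom nd-\binom n{d-1}}\le\frac1{n-1}.
\]
Apply \eqref{tropp} and \eqref{bousquet} with $y=nL^3$. Since $n\le C\sqrt{tL}$ by \eqref{tbig}, the right-hand side of \eqref{bousquet} is at most $CL^{7/2}\sqrt t\le L^4\sqrt t$.
\end{proof}

\section{Packing hypergraphs}\label{packing}

We keep the notation and assumptions of Section \ref{random}. Let $\mathcal D$ be the set of sequences $H=(H_1,\dots,H_t)$ that partition the edges of the complete $k$-graph. We identify $H$ with the colouring that gives each $f\in H_i$ the colour $H(f)=i$, so $|\mathcal D|=t^N$. We write $\pi H=(\pi_1H_1,\dots,\pi_tH_t)$.

For $H\in\mathcal D$, we have $\pi H\in\mathcal D$ exactly when $f\mapsto\pi_{H(f)}f$ is a bijection on $k$-sets. Therefore
\begin{equation}\label{isper}
|\{H\in\mathcal D:\pi H\in\mathcal D\}|=t^N\per A .
\end{equation}

It will be helpful to discard sequences with a dense subgraph. Let $\mathcal T$ be the set of sequences $(H_1,\dots,H_t)$ of $k$-graphs such that
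\[
e(H_i[V])\le(1-5\gamma)L|V|\qquad\text{for all $i$ and all }V\subset[n].
\]
Note that $\mathcal T$ is invariant under relabelling the vertices of each $H_i$.

\begin{lemma}\label{sparse}
We have $|\mathcal D\cap\mathcal T|=(1-o(1))|\mathcal D|$.
\end{lemma}

\begin{proof}
If $H\in\mathcal D$ is uniformly random, then each $H_i$ is distributed as $\mathcal G(n,k,1/t)$. Let $|V|=s$ and $b=(1-5\gamma)Ls\ge Ls/2$. Then $e(H_i[V])$ is binomial, with mean at most $(1-5\gamma)bs/n$.

If $s>n/e^3$, Chernoff's inequality bounds the probability of exceeding $b$ by $e^{-cnL}$, which is enough for a union bound over $V$ and $i$. If $1\le s\le n/e^3$, the probability that some set of size $s$ spans more than $b$ edges of $H_i$ is at most
\[
(en/s)^s(es/n)^b\le(s/n)^{b/2}\le n^{-L/4}.
\]
We may sum this over $s$ and $i$.
\end{proof}

Define random variables
\[
F=\frac{N^N}{N!}\per A,\qquad F^*=\frac{N^N}{N!}\,t^{-N}\,|\{H\in\mathcal D\cap\mathcal T:\pi H\in\mathcal D\}|.
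\]
By \eqref{isper}, $F^*\le F$. We begin with a crude bound. This is the step that uses the precise value of the threshold.

\begin{lemma}\label{crude}
We have $\E(F^*)^{1+\gamma}\le\exp(CnL^2)$.
\end{lemma}

\begin{proof}
Fix $\pi$, and for each $k$-set $f$ let $\beta_f$ be the proportion of $i$ with $f\subset V_i$. Then
\[
\sum_f\beta_f=\frac1t\sum_i\binom{|V_i|}k\le\frac{mU}n\le LU .
\]
Given a colouring $H$ counted by $F^*$, let $S=\{f:f\subset V_{H(f)}\}$. Since $H\in\mathcal T$,
\[
|S|=\sum_ie(H_i[V_i])\le(1-5\gamma)LU .
\]

For a given $S$, there are at most $\prod_{f\in S}t\beta_f$ ways to colour $S$. The number of ways to complete the colouring is then at most $t^{N-|S|}$ times the permanent of a square submatrix of $A'$, whose rows are the sets $f\notin S$.

Row $f$ of this submatrix has sum at most $\rho_f=\max\{1-\beta_f,\gamma/2\}$, and its nonzero entries are at least $1/t$. Divide it by $\rho_f$ and apply Lemma \ref{entropy}. The permanent is at most
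\[
e^{-N+|S|}\exp\big(CL\|A'\|_F^2\big)\prod_{f\notin S}\rho_f .
\]
We now sum over $S$. As $N^N/N!\le e^N$ and $\beta_f+\rho_f\le1+\gamma\beta_f$, we get
\[
F^*\le e^{(1-5\gamma)LU}\exp\big(CL\|A'\|_F^2\big)\prod_f(\beta_f+\rho_f)\le n^{(1-4\gamma)U}\exp\big(CL\|A'\|_F^2\big).
\]
Hence $(F^*)^{1+\gamma}\le n^{(1-3\gamma)U}\exp(CL\|A'\|_F^2)$. Apply H\"older's inequality with exponent $(1-2\gamma)/(1-3\gamma)$ on the first factor. Lemmas \ref{heavy} and \ref{frob} bound the expectation by $\exp(CL(m+1))$.
\end{proof}

We can now obtain the sharp estimate.

\begin{proposition}\label{sharp}
We have $\E F^*\le(1+o(1))e^{m/2}$.
\end{proposition}

\begin{proof}
Let $\sigma=L^4/\sqrt t$, and let $\mathcal A$ be the event that $U=0$ and $\|B\|\le\sigma$. By Lemmas \ref{heavy} and \ref{norm}, $\mathcal A$ fails with probability at most $2\exp(-nL^3)$. So by Lemma \ref{crude} and H\"older's inequality,
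\[
\E[F^*\one_{\mathcal A^c}]\le\exp(CnL^2-cnL^3)=o(1).
\]
It is therefore enough to bound $\E[F\one_{\mathcal A}]$.

On $\mathcal A$ we have $A=A'$ and $\|B\|_F^2=\|A'\|_F^2-1$. Thus Lemma \ref{frob} gives
\begin{equation}\label{moment}
\E\big[\exp(\lambda\|B\|_F^2)\one_{\mathcal A}\big]\le(1+o(1))e^{\lambda m}\qquad\text{for }\lambda\in\{1/2,1\}.
\end{equation}

Next we truncate the sum \eqref{expand} at $r_0=nL^{10}$. We have $N^r/(N)_r\le e^r$ for all $r\le N$, and $\|B\|_F^2\le N\sigma^2\le nL^9$ on $\mathcal A$. Applying Lemma \ref{gauss} to $e^2B$, we see that on $\mathcal A$
\[
\sum_{r>r_0}\frac{N^r}{(N)_r}|s_r(B)|\le e^{-r_0}\sum_r|s_r(e^2B)|\le\exp(-nL^{10}+CnL^9)=o(1).
\]
For $r\le r_0$ we have $N^r/(N)_r\le\exp(r_0^2/N)=1+o(1)$, since $k\ge3$. As $s_0(B)=1$, it follows that on $\mathcal A$
\begin{equation}\label{head}
F\le(1+o(1))\sum_{r\le r_0}|s_r(B)|.
\end{equation}

By \eqref{tbig}, $N\sigma^3=mL^{12}/\sqrt t=o(L^{14})$. So \eqref{head} and Lemma \ref{gauss} give $F\le2\exp(\frac12\|B\|_F^2+L^{14})$ on $\mathcal A$. Then \eqref{moment} yields
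\[
\E[F^2\one_{\mathcal A}]\le C\exp(m+2L^{14}).
\]
This allows us to discard a second exceptional event. Let $\omega=L^{15}/t$, and let $\mathcal B$ be the event that some entry of $A$ exceeds $\omega$. Each $tA_{fg}$ is binomial with mean $t/N\le1$, so $\P[\mathcal B]\le N^2/\lceil L^{15}\rceil!\le\exp(-L^{15})$. By the Cauchy--Schwarz inequality,
\[
\E[F\one_{\mathcal A\cap\mathcal B}]\le C\exp(m/2+L^{14}-L^{15}/2)=o(e^{m/2}).
\]

Finally, on $\mathcal A\setminus\mathcal B$ we have $\|B\|^2\le\omega$ and $|B_{fg}|\le\omega$ for all $f,g$. By \eqref{tbig}, both $r_0\omega$ and $N\omega^2$ are $O(L^{32}/n)$. So \eqref{head} and Lemma \ref{kernel} give
\[
F\le(1+o(1))\exp\big(\tfrac12\|B\|_F^2\big)
\]
on this event. The result now follows from \eqref{moment} with $\lambda=1/2$.
\end{proof}

We are now in a position to prove the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{count}]
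Let $G=(G_1,\dots,G_t)$, so that $Z$ is the number of $\rho\in S_n^t$ with $\rho G\in\mathcal D$. For each $\rho$, the sequence $\rho G$ is uniformly distributed over the $\binom{tN}N$ sequences with $N$ edges in total. This gives the formula for $\E Z$.

Let $X=Z\one_{\{G\in\mathcal T\}}/\E Z$. As $\mathcal T$ is invariant under relabelling, Lemma \ref{sparse} gives
\[
\E X=|\mathcal D\cap\mathcal T|/|\mathcal D|=1-o(1).
\]
To find the second moment, sum over pairs $\rho,\rho'$ and substitute $H=\rho G$ and $\pi=\rho'\rho^{-1}$. We get
\[
\E X^2=\binom{tN}N\,t^{-2N}\,\E\,|\{H\in\mathcal D\cap\mathcal T:\pi H\in\mathcal D\}|=\E F^*\prod_{j=0}^{N-1}\Big(1-\frac j{tN}\Big).
\]
The product is at most $\exp(-(N-1)/2t)=(1+o(1))e^{-m/2}$. By Proposition \ref{sharp}, $\E X^2\le1+o(1)$, and so $\E(X-1)^2\to0$. Since $Z/\E Z-X$ is nonnegative and has mean $o(1)$, the theorem follows.
\end{proof}

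\begin{proof}[Proof of Theorem \ref{main}]
The first part is immediate from Theorem \ref{count}.

For the second, note that every packing is perfect, and that the formula for $\E Z$ holds for all $t$. For $t\ge2$ we have $\prod_{j<N}(1-j/tN)\ge e^{-N/t}$. Also $N^N/N!\ge e^{N-1}/\sqrt N$. Hence
\[
\E Z\le e\sqrt N\exp(tn\log n+N/t-N).
\]
The exponent is convex in $t$. It is at most $-cN$ both at $t=2$ and at $t=N/((1+\epsilon)n\log n)$, and therefore throughout the range. So $\E Z\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{indep}]
The condition is clearly necessary. Condition on $\sum_ie(G_i)=N'$, where $N'\le N$. The pairs $(i,f)$ with $f\in G_i$ then form a uniformly random set of size $N'$. Adding $N-N'$ further pairs at random gives a sequence distributed as $\mathcal G^*(n,k,t)$. Any packing of this sequence also packs $G_1,\dots,G_t$, so the failure probability is $o(1)$, uniformly in $N'$.
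\end{proof}

\section{Conclusion}\label{conclusion}

Several natural problems remain open.

\begin{itemize}
\item We expect Theorem \ref{main} to hold for graphs, with the same threshold $n\log n$. When $k=2$, the loss in Lemma \ref{crude} is too large to let us discard the event that all the permutations agree at one vertex. Moreover, the terms of order $N/t^2$ in Lemma \ref{kernel} no longer tend to $0$.
\item In our model the numbers $e(G_i)$ are random. Does Theorem \ref{main} remain true if every $G_i$ has exactly $m$ edges, where $m$ divides $N$?
\item Bollob\'as, Janson and Scott asked about packing a random hypergraph with itself. For perfect packings the corresponding question is as follows. Let $G$ be a random $k$-graph with $m\le(1-\epsilon)n\log n$ edges, where $m$ divides $N$. Does the complete $k$-graph decompose into copies of $G$ with high probability?
\item Our proof is not constructive. For which $m$ can a perfect packing be found in polynomial time?
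\end{itemize}

\end{document}
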